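\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Universal inequalities beyond the horizontal dimension]
{Universal inequalities for the sub-Laplacian on a strictly pseudoconvex
CR manifold: beyond the horizontal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the Yang type inequalities of Aribi and El Soufi for the
sub-Laplacian on a strictly pseudoconvex CR manifold of dimension $2n+1$.
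Uniformly in the domain and in a nonnegative potential, the constant $2/n$ is
replaced by a smaller one, and the growth $k^{1/n}$ by the optimal growth
$k^{1/(n+1)}$. Weyl's law suggests the constant $2/(n+1)$. We show that this
constant fails for large $n$ when arbitrary potentials are allowed, although it
is correct up to $O(n^{-3})$ for the first gap on the Heisenberg group. Its
analogue on Carnot groups fails even without a potential.
\end{abstract}

\subjclass[2020]{32V20, 35H20, 35P15, 58J50}
\keywords{CR manifold, sub-Laplacian, Yang inequality, Carnot group}
\maketitle

\section{Introduction}

Two dimensions are attached to the sub-Laplacian $\Delta_b$ of a strictly
pseudoconvex CR manifold $(M,\theta)$ of real dimension $2n+1$. The operator
differentiates in $2n$ horizontal directions. Its eigenvalues, however, grow
like those of a Laplacian in dimension $Q=2n+2$, since Weyl's law reads
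$\lambda_k\sim c\,k^{1/(n+1)}$ \cite{Me}. The known universal inequalities
involve the first number only. This article examines how far the second one can
take its place.

For a bounded domain of $\R^d$, Yang \cite{Ya} strengthened the inequality of
Payne, P\'olya and Weinberger \cite{PPW} to
\[
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le
\frac4d\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i ;
\]
see also \cite{HS}. By Weyl's law the constant $4/d$ is optimal, and so is the
exponent in the consequence $\lambda_{k+1}\le(1+4/d)k^{2/d}\lambda_1$ drawn by
Cheng and Yang \cite{CY}.

On the Heisenberg group $\Hn$, the first inequalities of this kind are due to
Niu and Zhang \cite{NZ}. El Soufi, Harrell and Ilias \cite{EHI} obtained Yang's
inequality with the constant $2/n$, and variants with the same constant appear
in \cite{IM,Su}. Aribi and El Soufi \cite[Theorem 3.1]{AE} then treated CR
manifolds. Let $u_i$ be orthonormal Dirichlet eigenfunctions of $-\Delta_b+V$,
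and put
\[
K_i=\int|\nabla^Hu_i|^2=\lambda_i-\int Vu_i^2 .
\]
For every semi-isometric map $f:M\to\R^m$, with Levi tension $H_b(f)$, they
prove
\begin{equation}\label{ae1}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^p\le\frac{\max\{2,p\}}{n}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^{p-1}
\Big(K_i+\frac14\int|H_b(f)|^2u_i^2\Big).
\end{equation}
When $V\ge0$ they deduce, with $D=\frac14\|H_b(f)\|_\infty^2$,
\begin{equation}\label{ae2}
\lambda_{k+1}+D\le\Big(1+\frac2n\Big)k^{1/n}(\lambda_1+D).
\end{equation}
Bounds of Weyl order are known in other forms: lower bounds in terms of the
volume \cite{HL}, and upper bounds for closed and Neumann problems
\cite{Ko,HK}. The Dirichlet upper bound of \cite{CC} has the exponent given by
the topological dimension and a constant depending on the domain. We know of no
earlier improvement of the constant in \eqref{ae1} or of the exponent in
\eqref{ae2}.

In Section 3 we improve both for $V\ge0$ (Theorem \ref{main}). There are
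$\delta_n>0$ and $C_n$, depending only on $n$, such that
\[
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^p\le\frac{\max\{2,p\}}{n+\delta_n}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^{p-1}(\lambda_i+D)
\]
and
\[
\lambda_{k+1}\le C_n\,(k/j)^{1/(n+1)}(\lambda_j+D),\qquad 1\le j\le k.
\]
Here $D$ depends only on a compact part of $(M,\theta)$ containing the domain,
and $D=0$ on $\Hn$. The exponent $1/(n+1)$ is optimal.

The statement one would like is \eqref{ae1} with $n+1$ in place of $n$, which is
the most that Weyl's law allows. Section 4 shows that \emph{it is false for all
large $n$}, on every CR manifold and whatever the additive constant. It fails
narrowly. Let $\kappa^*_n$ be the largest number such that
$\lambda_2-\lambda_1\le4K_1/\kappa^*_n$ for all bounded domains of $\Hn$ and all
bounded potentials. Inequality \eqref{ae1} gives $\kappa_n^*\ge2n$, and we prove
\[
2n+2-\frac5n\le\kappa^*_n\quad\text{for all }n,\qquad
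\kappa^*_n<2n+2\quad\text{for large }n .
\]

Section 5 is devoted to Carnot groups and contains the estimates on which
Section 3 rests. If $d$ is the horizontal rank and $Q$ the homogeneous
dimension, the constant $4/d$ of \cite[Section 7]{AE} can be lowered on every
non-abelian group, and the exponent $2/d$ can be replaced by $2/Q$. We also
construct a domain in a group of step two for which, with $V=0$,
$\lambda_2>(1+4/Q)\lambda_1$.

Our results have limits. The number $\delta_n$ comes from a compactness
argument, and neither $\delta_n$ nor $D$ is explicit. We do not decide whether
$\delta_n=1$ is admissible for $V\ge0$, nor whether $\kappa_n^*<2n+2$ for small
$n$.

\section{Preliminaries}

We use the notation of \cite{AE} for CR manifolds. In particular $\nabla^H$ is
the horizontal gradient, and integrals are taken with respect to the contact
volume.

\medskip\noindent\textbf{\emph{Eigenvalues and Riesz means:}}
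Let $\Omega$ be a relatively compact open set, possibly disconnected, and
possibly equal to $M$ if $M$ is closed. Let $V\in L^1_{loc}(\Omega)$ be bounded
below. The operator $H=-\Delta_b+V$ is defined by closing the form
$\cE(u)=\int|\nabla^Hu|^2+Vu^2$ on $C_c^\infty(\Omega)$. Its spectrum
$\lambda_1\le\lambda_2\le\cdots$ is discrete, and we choose real orthonormal
eigenfunctions $u_i$. We write
\[
\bar\lambda_k=\frac1k\sum_{i\le k}\lambda_i,\qquad
R_p(z)=\sum_i(z-\lambda_i)_+^p .
\]
Sums containing powers of $\lambda_{k+1}-\lambda_i$ run over the indices with
$\lambda_i<\lambda_{k+1}$. For smooth $f$ with $f$ and $\nabla^Hf$ bounded,
\begin{equation}\label{gs}
\cE(fu_i)=\lambda_i\int|f|^2u_i^2+\int|\nabla^Hf|^2u_i^2 .
\end{equation}

\medskip\noindent\textbf{\emph{Carnot groups:}}
Let $G$ be a Carnot group with identity $o$ and Lie algebra
$V_1\oplus\dots\oplus V_r$, and let $Q=\sum j\dim V_j$. Let $X_1,\dots,X_d$ be
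an orthonormal basis of $V_1$, viewed as left invariant vector fields. Put
$\nabla=(X_1,\dots,X_d)$ and $\Delta=\sum X_a^2$, and define $H=-\Delta+V$ as
above. The exponential coordinates $x_1,\dots,x_d$ of the first layer satisfy
$X_ax_b=\delta_{ab}$. We use the following standard facts.
\begin{itemize}
\item $-\Delta$ is essentially self-adjoint on $C_c^\infty(G)$; call its closure
$H_0$. Its heat kernel satisfies $p_s(o)=c_Gs^{-Q/2}$. If $V\ge0$, the heat
kernel of $H$ is nonnegative and bounded by that of $H_0$.
\item For bounded $F$ with compact support, $F(H_0)$ is the convolution with a
kernel $k_F$, and \cite{Ch}
\begin{equation}\label{planch}
\|k_F\|_2^2=\frac{c_G}{\Gamma(Q/2)}\int_0^\infty|F(\lambda)|^2
\lambda^{Q/2-1}\,d\lambda .
\end{equation}
In particular $H_0$ has no eigenvalue.
\item The space $W^{1,2}=\{u:u,\nabla u\in L^2(G)\}$ embeds compactly in
$L^2_{loc}$, and $\nabla u=0$ almost everywhere on $\{u=0\}$ \cite{GN}.
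\end{itemize}

\medskip\noindent\textbf{\emph{The Heisenberg group:}}
We take $\Hn=\C^n\times\R$ with coordinates $(x,t)$ and
$X_a=\partial_a+\frac12(Jx)_a\partial_t$, where $J$ is multiplication by $i$.
These fields are orthonormal for the Levi form of
$\theta_0=dt-\frac12Jx\cdot dx$, so that $\Delta_b=\Delta$. The right invariant
fields are spanned by $\partial_t$ and
$\widetilde X_a=\partial_a-\frac12(Jx)_a\partial_t$. They commute with every
$X_b$. The generator $Z=x\cdot\partial_x+2t\partial_t$ of the dilations has
divergence $Q=2n+2$, and $[X_a,Z]=X_a$. Put $r=|x|^2/4$. For functions of
$(r,t)$,
\begin{equation}\label{rad}
|\nabla f|^2=r(f_r^2+f_t^2),\qquad \Delta f=r(f_{rr}+f_{tt})+nf_r ,
\end{equation}
and the same formulas hold with $\widetilde X_a$ in place of $X_a$.

\medskip\noindent\textbf{\emph{Darboux charts:}}
Each point of $M$ is the origin of a chart with values in $\Hn$ in which
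$\theta=\theta_0$. After a linear symplectic change of $x$, the two Levi forms
agree at the origin. The contact volume is a constant multiple of Lebesgue
measure. Given $\sigma>1$, we can shrink the chart so that its image is bounded
and $\sigma^{-1}|\nabla u|^2\le|\nabla^Hu|^2\le\sigma|\nabla u|^2$. We then call
it a $\sigma$-chart.

\section{Eigenvalues of the sub-Laplacian on a CR manifold}

\begin{theorem}\label{main}
For every $n\ge1$ there are constants $\delta_n>0$ and $C_n$ with the following
property. Let $(M,\theta)$ be a strictly pseudoconvex CR manifold of dimension
$2n+1$ and let $M_0\subset M$ be compact. There is $D\ge0$ such that, for every
open set $\Omega\subset M_0$, every $V\ge0$, every $k\ge1$ and every $p\in\R$,
\begin{equation}\label{m1}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^p\le\frac{\max\{2,p\}}{n+\delta_n}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^{p-1}(\lambda_i+D).
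\end{equation}
Moreover,
\begin{equation}\label{m2}
\lambda_{k+1}+D\le\Big(1+\frac2{n+\delta_n}\Big)(\bar\lambda_k+D)
\end{equation}
and, for $1\le j\le k$,
\begin{equation}\label{m3}
\lambda_{k+1}\le C_n\,(k/j)^{1/(n+1)}(\lambda_j+D).
\end{equation}
\end{theorem}

A potential that is only bounded below is handled by subtracting its infimum.
On the Heisenberg group no additive constant is needed.

\begin{corollary}\label{heis}
For bounded open sets of $\Hn$ and $V\ge0$, inequalities \eqref{m1} and
\eqref{m2} hold with $D=0$, and for $1\le j\le k$,
\[
\lambda_{k+1}\le\bar\lambda_j+\frac{e}{n+1}
\Big((n+2)!\,\frac kj\Big)^{1/(n+1)}\lambda_j .
\]
\end{corollary}

For $n=1$ this gives $\lambda_{k+1}\le(1+3.33\sqrt k)\lambda_1$, where
\eqref{ae2} gives $\lambda_{k+1}\le3k\lambda_1$.

The constant $D$ of Theorem \ref{main} cannot be controlled by
$\|H_b(f)\|_\infty$ alone. Indeed, the quotient of $\Hn$ by the central subgroup
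$\varepsilon\mathbb Z$ projects semi-isometrically onto $\R^{2n}$ with $H_b=0$.
The eigenvalues of $O\times(\R/\varepsilon\mathbb Z)$ below $2\pi n/\varepsilon$
are the Euclidean Dirichlet eigenvalues of $O\subset\R^{2n}$, for which $2/n$
and $1/n$ are optimal.

We deduce Theorem \ref{main} from Theorem \ref{carnot}, whose proof is
independent of Sections 3 and 4. The link is the following lemma, which is based
on the IMS localization formula.

\begin{lemma}\label{transfer}
Let $a\ge2$ and $C\ge1$. Assume that $R_2(w)\le C(w/z)^aR_2(z)$ for $0<w\le z$,
for all bounded open sets of $\Hn$ and all $V\ge0$. Given $M_0$ and
$\varepsilon>0$, there is $E>0$ such that, for all $\Omega\subset M_0$ and
$V\ge0$,
\[
R_2(w)\le(1+\varepsilon)\,C\Big(\frac{w+E}z\Big)^aR_2(z)
\quad\text{if } w\ge0 \text{ and } (1+\varepsilon)(w+E)\le z .
\]
\end{lemma}

\begin{proof}
Embed $M$ in some $\R^\ell$. Choose $\sigma>1$ and an integer $N>\ell$ such that
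$\sigma^2$ and $\sigma^{2a-4}N/(N-\ell)$ are at most $1+\varepsilon$. If an open
set lies in a $\sigma$-chart, its eigenvalues in $M$ and in $\Hn$ differ by a
factor at most $\sigma$, because $V\ge0$. Hence
\begin{equation}\label{chart}
R_2(w)\le\sigma^{2a-4}C(w/z)^aR_2(z)\qquad(0<\sigma^2w\le z)
\end{equation}
for such a set, and therefore for finite disjoint unions of such sets.

Take $h$ so small that the trace on $M_0$ of any cube of side $h$ lies in a
$\sigma$-chart. For $l=1,\dots,N$, consider the grid of cubes of side $h$
translated by $(lh/N)(1,\dots,1)$. Let $\Omega_l$ be $\Omega$ with the walls of
this grid removed, and let $R_2^{(l)}$ be its Riesz mean. Then $R_2^{(l)}$
satisfies \eqref{chart}, and $R_2^{(l)}\le R_2$.

A point of $\R^\ell$ lies within $h/(3N)$ of the walls of at most $\ell$ grids.
Hence there are smooth functions $0\le\chi_l\le1$, vanishing near the walls of
the $l$-th grid, with $\sum\chi_l^2=N-\ell$. Choose $E$ such that
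$\sum|\nabla^H\chi_l|^2\le(N-\ell)E$ on $M_0$.

Let $a_i=(w-\lambda_i)_+$ and $A=(w-H)_+$, and let $H_l$ be the operator on
$\Omega_l$. Then
\begin{align*}
2\sum_ia_i\big((w+E)\|\chi_lu_i\|^2-\cE(\chi_lu_i)\big)
&\le2\Tr\big(\chi_lA\chi_l\,(w+E-H_l)_+\big)\\
&\le\Tr(\chi_lA\chi_l)^2+R_2^{(l)}(w+E).
\end{align*}
Now sum over $l$. By \eqref{gs}, the left side gives at least
$2(N-\ell)R_2(w)$. Since $\Tr(\chi_lA\chi_l)^2\le\Tr(\chi_l^2A^2)$, the first
term on the right gives at most $(N-\ell)R_2(w)$. Thus
$(N-\ell)R_2(w)\le\sum_lR_2^{(l)}(w+E)$, and \eqref{chart} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{heis}]
Let $\kappa>2n$ be the constant of Theorem \ref{carnot}(i) for $\Hn$. Then Lemma
\ref{transfer} applies with $C=1$ and $a=2+\kappa/2$. Fix $\delta_n>0$ with
$b:=2+n+\delta_n<a$. Choose $h>0$ small, and then $\varepsilon>0$ small, so that
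\[
(1+\varepsilon)(1-h+\varepsilon)\le1,\qquad
(1+\varepsilon)(1-h+\varepsilon)^a\le1-bh .
\]
The function $R_2'=2R_1$ is nondecreasing. For $z\ge E/\varepsilon$ the lemma
therefore gives
\[
bhR_2(z)\le R_2(z)-R_2((1-h)z)\le2hzR_1(z).
\]
For $z<E/\varepsilon$ we have $R_2(z)\le(E/\varepsilon)R_1(z)$. So if
$D\ge bE/(2\varepsilon)$, then $bR_2(z)\le2(z+D)R_1(z)$ for all $z>0$, that is,
\begin{equation}\label{allz}
\sum_i(z-\lambda_i)_+^2\le\frac2{n+\delta_n}\sum_i(z-\lambda_i)_+(\lambda_i+D).
\end{equation}

This is \eqref{m1} for $p=2$. The other exponents follow by standard arguments
(compare \cite{HS,HH}). For $p>2$, multiply \eqref{allz} by
$(\lambda_{k+1}-z)^{p-3}$ and integrate over $0<z<\lambda_{k+1}$. The two Beta
integrals have ratio $p/2$. For $p<2$, take $z=\lambda_{k+1}$. The numbers
$(z-\lambda_i)^2-\frac2{n+\delta_n}(z-\lambda_i)(\lambda_i+D)$ have nonpositive
sum, and the positive ones come first. Multiplying them by the nondecreasing
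weights $(z-\lambda_i)^{p-2}$ keeps the sum nonpositive. The case $p=1$ implies
\eqref{m2}.

For \eqref{m3}, apply the lemma again with $\varepsilon=1$, $a=n+3$ and the
constant $C$ of Theorem \ref{carnot}(ii). Increase $D$ so that it exceeds the
new value of $E$. Put $w=2(\lambda_j+D)$ and $z=\lambda_{k+1}$. Either
$z\le4w$, or
\[
jw^2/4\le R_2(w)\le2C(2w/z)^{n+3}kz^2 .
\]
In both cases \eqref{m3} holds.

On $\Hn$, Theorem \ref{carnot}(i) gives \eqref{allz} with $D=0$, and Theorem
\ref{carnot}(ii) gives the last inequality of the corollary.
\end{proof}

\section{The first gap on the Heisenberg group}

In this section $\Omega$ is a bounded domain and $V$ is a bounded function of
arbitrary sign.

\begin{theorem}\label{gap}
{\rm(i)} For every $n\ge1$, every $\Omega\subset\Hn$ and every $V$, one has
$\lambda_2-\lambda_1\le4K_1/\kappa_n$, where
\[
\kappa_n=2n+\frac{2n-1}{2n+5}+\Big(\frac{2n-1}{2n+1}\Big)^2\ge2n+2-\frac5n .
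\]
{\rm(ii)} There is $n_0$ such that for every $n\ge n_0$ there are
$\Omega\subset\Hn$ and $V\in C^\infty(\Hn)$ with
$\lambda_2-\lambda_1>4K_1/(2n+2)$.
\end{theorem}

\begin{corollary}\label{false}
Let $(M,\theta)$ be a strictly pseudoconvex CR manifold of dimension $2n+1$ with
$n\ge n_0$, and let $D\ge0$. Every nonempty open subset of $M$ contains a domain
on which, for some smooth $V$,
\[
\lambda_2-\lambda_1>\frac2{n+1}(K_1+D).
\]
In particular, $n$ cannot be replaced by $n+1$ in \eqref{ae1}.
\end{corollary}

\begin{proof}
Dilate the example of Theorem \ref{gap}(ii) by a factor $\varepsilon$, multiply
its potential by $\varepsilon^{-2}$, and place it at the origin of a Darboux
chart. As $\varepsilon\to0$, the ratio of the two horizontal energies tends
uniformly to $1$. Since $\lambda_1$ is simple, $\varepsilon^2\lambda_1$,
$\varepsilon^2\lambda_2$ and $\varepsilon^2K_1$ converge to their values in the
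example, while $\varepsilon^2D\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(i)]
Dilate so that $\lambda_2-\lambda_1=1$, and let $\E$ denote expectation for the
measure with density $u_1^2$. By \eqref{gs},
$\operatorname{Var}f\le\E|\nabla f|^2$. After a left translation, $\E x=0$ and
$\E t=0$. With $m=\E r$, formula \eqref{rad} gives $\E t^2\le m$ and
$\E r^2\le m^2+m$.

Let $\zeta_j$ be the complex coordinates of $x$, and put
$f_j=\zeta_je^{-i\beta t}$. Then
\[
\sum|f_j|^2=4r,\qquad\sum|\nabla f_j|^2=2n-4\beta r+4\beta^2r^2 .
\]
For a unit vector $a\in\C^n$ we have $\E|\sum\bar a_j\zeta_j|^2\le2$. Since
$\E f_j=\E[\zeta_j(e^{-i\beta t}-1)]$, the Cauchy--Schwarz inequality gives
$\sum|\E f_j|^2\le2\beta^2m$. Summing the variance inequalities for the $f_j$,
we get $4m\le2n-4\beta m+\beta^2(4m^2+6m)$. With $y=2m$ and $\beta=1/(y+3)$,
this becomes
\begin{equation}\label{y1}
2n-2y\ge\frac y{y+3}.
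\end{equation}

Next expand $\int|2\nabla u_1+u_1v|^2\ge0$ for the horizontal field
$v=\frac nm\nabla r+\frac{bt}{r+m}\nabla t$. Using $r/(r+m)^2\le1/(4m)$, we find
\[
4K_1\ge2\,\E\operatorname{div}v-\E|v|^2\ge
\frac{n^2}m+2b\,\E\frac r{r+m}-\frac{b^2}4 .
\]
Now $\E\frac r{r+m}\ge m^2/\E[r(r+m)]\ge m/(2m+1)$, and $n^2/m\ge4n-2y$.
Optimizing in $b$ gives
\[
4K_1\ge4n-2y+\Big(\frac y{y+1}\Big)^2 .
\]
If $y\ge n-\frac12$, this and \eqref{y1} give $4K_1\ge\kappa_n$. If
$y<n-\frac12$, the same conclusion holds because the right side decreases
with $y$.
\end{proof}

The example in (ii) is built from its ground state $e^{-U/2}$. We perturb an
approximate solution of $\frac12|\nabla U|^2-\Delta U-U=\text{const}$. This is
the Euler--Lagrange equation of a logarithmic Sobolev inequality, and its link
with the spectral gap goes back to Rothaus \cite{Ro}. For an exact solution, the
right invariant derivatives of $U$ would be eigenfunctions with the eigenvalue
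$4K_1/Q$. The perturbation raises all these eigenvalues at once.

\begin{proof}[Proof of Theorem \ref{gap}(ii)]
\emph{Step 1: a criterion.}
Let $U=U(r,t)$ differ from $U_0=2r+t^2/n$ by a smooth function with compact
support. Let $\mu$ be the probability measure proportional to $e^{-U}$, with
expectation $\E$. Let $L=-\Delta+\nabla U\cdot\nabla$ be the self-adjoint
operator on $L^2(\mu)$ with form $\E|\nabla f|^2$. Put
\[
P=\tfrac12|\nabla U|^2-\Delta U,\qquad I=\E|\nabla U|^2=\E\Delta U,\qquad
\gamma=I/Q,\qquad W=P-\gamma U .
\]
The potential $V=P/2$ is smooth and bounded below. The operator $-\Delta+V$ on
$\Hn$ is unitarily equivalent to $L$, and its ground state has $K_1=I/4$.

Suppose that $0$ is a simple eigenvalue of $L$ and that the rest of the spectrum
lies in $(\gamma,\infty)$, at positive distance from $\gamma$. Exhaust $\Hn$ by
bounded domains. Their second eigenvalues are at least the second min-max value
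of $L$. Their first eigenvalues tend to $0$, so their ground states converge in
the form norm and $K_1\to I/4$. A large domain therefore satisfies (ii).

We claim that this spectral property follows from the two conditions
\begin{itemize}
\item[(a)] the spectral subspace of $L$ for $[0,\frac32)$ has dimension at most
$2n+2$;
\item[(b)] $0<\gamma<\frac32$, \
$\E|\nabla W|^2<(\frac32-\gamma)\,\E\Delta W$ \ and \
$\E W_t^2<(\frac32-\gamma)\,\E W_{tt}$.
\end{itemize}
The argument is of Temple--Lehmann type. For a right invariant field $Y$ we have
$YP=L(YU)$, so $(L-\gamma)YU=YW$. The function $YU$ lies in the domain of $L$,
since it is smooth and its derivatives grow polynomially. Integration by parts
gives
\[
\big\langle(L-\gamma)YU,(L-\tfrac32)YU\big\rangle
=\E(YW)^2-(\tfrac32-\gamma)\,\E\,Y^2W .
\]
This quadratic form in $Y$ is $U(n)$-invariant. By \eqref{rad} and (b), its
trace on the span of the $\widetilde X_a$ and its value at $\partial_t$ are
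negative. It is therefore negative definite, and the spectral subspace of $L$
for $(\gamma,\frac32)$ has dimension at least $2n+1$. With the constants, this
exhausts the dimension allowed by (a), which proves the claim.

We also record that $ZP=L(ZU)-|\nabla U|^2+2\Delta U$. Consequently
\begin{equation}\label{virial}
\E ZP=I,\qquad\E ZU=Q,\qquad\E ZW=0 .
\end{equation}

\emph{Step 2: condition {\rm(a)} holds for large $n$ if $\sup|U-U_0|\to0$.}
By the min-max principle, it suffices to show that for $U=U_0$ the $(2n+3)$-th
min-max value is at least $\frac95-o(1)$. With $\Theta=Jx\cdot\partial_x$,
\[
|\nabla f|^2=|\partial_xf|^2+f_t\,\Theta f+rf_t^2 .
\]
The form splits according to the degree $l$ of spherical harmonics in $x$. In
degree $l$ the operator $\Theta$ has norm $l$, and the angular part of
$|\partial_xf|^2$ contributes $l(l+2n-2)f^2/(4r)$.

For $l\ge2$, use $f_t\Theta f+rf_t^2\ge-(\Theta f)^2/(4r)$. The remaining
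angular coefficient is $l(2n-2)\ge\frac{n-1}n\cdot4n$. So the form is at least
$\frac{n-1}n$ times the Ornstein--Uhlenbeck form of $\R^{2n}$ in degree $2$,
whose lowest eigenvalue is $2$.

For $l\le1$, use $|f_t\Theta f|\le\frac1{10}rf_t^2+10(\Theta f)^2/(4r)$. If
$n\ge51$, the form is at least $\frac9{10}\E(|\partial_xf|^2+rf_t^2)$. On the
$j$-th Hermite mode in $t$, the form $\E(|\partial_xf|^2+rf_t^2)$ is that of the
oscillator $-\partial_x^2+\frac14(1+2j/n)|x|^2-n$. Its eigenvalues are
$(n+i)\sqrt{1+2j/n}-n$, where $i\ge0$ is the Hermite degree in $x$. Those with
$i+j\ge2$ are at least $2-o(1)$, and those with $i+j\le1$ have total
multiplicity $2n+2$.

\emph{Step 3: the choice of $U$.}
Put $\eta=\sqrt{2/n}$, $s=\eta(r-n/2)$ and $\tau=\eta t$. Then $Q=4\eta^{-2}+2$
and
\begin{gather*}
|\nabla f|^2=(1+\eta s)(f_s^2+f_\tau^2),\qquad
\Delta f=(1+\eta s)(f_{ss}+f_{\tau\tau})+\tfrac2\eta f_s,\\
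Zf=\tfrac2\eta(1+\eta s)f_s+2\tau f_\tau .
\end{gather*}
Writing $U=2r+\Phi$, we obtain, up to an additive constant,
\begin{equation}\label{N}
P-U=2s\Phi_s-\Phi+(1+\eta s)\big(\tfrac12\Phi_s^2+\tfrac12\Phi_\tau^2
-\Phi_{ss}-\Phi_{\tau\tau}\big).
\end{equation}
Let $b=10^{-4}$ and $\alpha\in[-1,1]$, and define
\[
w=-b(\tau^4-6\tau^2+3)+\alpha(\tau^2-1),\qquad\Phi_1=\tfrac16s(4-\tau^2),
\]
\[
\mathcal L=2s\partial_s-\partial_s^2+\tau\partial_\tau-\partial_\tau^2-1 .
\]
On polynomials of degree at most $4$ that are even in $\tau$, the operator
$\mathcal L$ is triangular with odd diagonal entries, hence invertible. Let
$\Phi_2$ be the solution in this space of
\[
\mathcal L\Phi_2+\tfrac1{72}(4-\tau^2)^2+\tfrac1{18}s^2\tau^2
+\tfrac13s^2(1-\tau^2)=w .
\]
Its coefficient of $\tau^4$ is $c_4=-\frac b3-\frac1{216}$. Fix
$\xi\in C_c^\infty(\R^2)$ equal to $1$ near the origin, and take
\[
\Phi=\tfrac12\tau^2+\xi(\eta^{1/4}s,\eta^{1/4}\tau)\,(\eta\Phi_1+\eta^2\Phi_2).
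\]
Then $\sup|U-U_0|\le C\eta^{1/4}$, so (a) holds for large $n$.

For $U=U_0$, the variable $2r$ has the Gamma law of parameter $n$, and $\tau$ is
an independent standard Gaussian. Hence, under $\mu$, all moments of $(s,\tau)$
converge to those of independent centered Gaussians of variances $\frac12$ and
$1$. In particular, the set where the cutoff differs from $1$ has measure
smaller than any power of $\eta$, and the cutoff can be ignored in the
expansions below. In them, $O(\eta^j)$ refers to the norms in every $L^p(\mu)$,
$p<\infty$, of a function and of its $(s,\tau)$-derivatives of order at most
two. All estimates are uniform in $\alpha$.

In \eqref{N}, the coefficient of $\eta$ is
$\mathcal L\Phi_1+s(\frac12\tau^2-1)=0$, and that of $\eta^2$ is $w$. So
$P-U=\text{const}+\eta^2w+O(\eta^3)$. Since $w$ does not depend on $s$,
\eqref{virial} gives $I-Q=\E Z(P-U)=O(\eta^2)$, and hence $\gamma=1+O(\eta^4)$.
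As $U=\text{const}+2s/\eta+\Phi$, it follows that
\begin{equation}\label{W}
W=\text{const}+\eta^2w+O(\eta^3).
\end{equation}

\emph{Step 4: condition {\rm(b)}.}
Let $c=1-\eta^2/4$ and
\[
F=c\,(|\nabla U|^2-\Delta U)+U_\tau^2-U_{\tau\tau}+Q-ZU .
\]
Integration by parts gives $\E[Ff]=\E[c\Delta f+f_{\tau\tau}-Zf]$. Thus
$\E F=0$ and, by \eqref{virial},
\begin{equation}\label{FW}
\E[FW]=c\,\E\Delta W+\E W_{\tau\tau}.
\end{equation}
In terms of $\Phi$,
\begin{align*}
F={}&2s\Phi_s-2\tau\Phi_\tau+2+\Phi_\tau^2-\Phi_{\tau\tau}
+(1+\eta s)(\Phi_s^2+\Phi_\tau^2-\Phi_{ss}-\Phi_{\tau\tau})\\
&-\tfrac14\eta^2(|\nabla U|^2-\Delta U),
\end{align*}
where $|\nabla U|^2-\Delta U=4s/\eta+2\partial_s\Phi_1+\tau^2-1+O(\eta)$. The
terms of order $0$ in $F$ cancel. At order $\eta$, the first line gives $s$ and
the second gives $-s$. Therefore $F=\eta^2F_2+O(\eta^3)$, where
\begin{align*}
F_2={}&(2s\partial_s-\partial_s^2+2\tau\partial_\tau-2\partial_\tau^2)\Phi_2
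+(\partial_s\Phi_1)^2+2(\partial_\tau\Phi_1)^2\\
&+s(2\tau\partial_\tau\Phi_1-\partial_\tau^2\Phi_1)
-\tfrac14(2\partial_s\Phi_1+\tau^2-1).
\end{align*}
This polynomial has degree at most $4$, and its coefficient of $\tau^4$ is
\[
8c_4+\tfrac1{36}=-\tfrac83b-\tfrac1{108}.
\]

By \eqref{W}, $2\E W_{\tau\tau}-\E[FW]=\eta^2(4\alpha+o(1))$. The left side is
continuous in $\alpha$, so it vanishes for some $\alpha=o(1)$. We fix this
value. The Hermite polynomial $\tau^4-6\tau^2+3$ has Gaussian inner product $24$
with $\tau^4$, and is orthogonal to every other monomial of degree at most $4$
in $(s,\tau)$. Hence \eqref{FW} gives
\[
c\,\E\Delta W=\E W_{\tau\tau}=\tfrac12\E[FW]
=\eta^4\big(32b^2+\tfrac19b+o(1)\big).
\]
On the other hand, both $\E|\nabla W|^2$ and $\E W_\tau^2$ equal
$\eta^4(96b^2+o(1))$. We have $c\to1$ and $\frac32-\gamma\to\frac12$, and
$96b^2<16b^2+b/18$ because $b<1/1440$. So (b) holds for large $n$.
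\end{proof}

\section{Eigenvalues of the horizontal Laplacian on a Carnot group}

\begin{theorem}\label{carnot}
Let $G$ be a Carnot group of horizontal rank $d$ and homogeneous dimension
$Q=2q$. The following statements hold for all bounded open sets
$\Omega\subset G$ and all $V\ge0$.

{\rm(i)} If $G$ is not abelian, there is $\kappa>d$, depending only on $G$, such
that
\[
\sum_i(z-\lambda_i)_+^2\le\frac4\kappa\sum_i(z-\lambda_i)_+\lambda_i
\qquad(z>0).
\]
Equivalently, $z^{-2-\kappa/2}R_2(z)$ is nondecreasing.

{\rm(ii)} For $1\le j\le k$,
\[
\lambda_{k+1}\le\bar\lambda_j+\frac eq\Big(\Gamma(q+2)\,\frac kj\Big)^{1/q}
\lambda_j .
\]
Moreover $R_2(w)\le C(w/z)^{q+2}R_2(z)$ for $0<w\le z$, with $C$ depending only
on $Q$.
\end{theorem}

By Weyl's law $\kappa\le Q$. The value $Q$ is not always admissible.

\begin{theorem}\label{dirichlet}
There are a Carnot group of step two and a bounded domain in it whose Dirichlet
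eigenvalues, with $V=0$, satisfy $\lambda_2>(1+4/Q)\lambda_1$.
\end{theorem}

The proof of Theorem \ref{carnot}(i) starts from the sum rules of Harrell and
Stubbe \cite{HS} and keeps their remainder. The equivalence with monotonicity is
the observation of Harrell and Hermi \cite{HH}. If the remainder were small, a
limit of resolvents in the spirit of \cite{DM} would yield a representation of
the Lie algebra by bounded operators, and this turns out to be impossible.

\begin{proof}[Proof of Theorem \ref{carnot}(i)]
By dilation we may take $z=1$. Put
\[
a_i=(1-\lambda_i)_+,\qquad A=(1-H)_+,\qquad
\omega(\lambda)=(1-1/\lambda)_+^{1/2}.
\]
We regard all operators as acting on $L^2(G)$, with $H=\infty$ on functions that
vanish in $\Omega$.

\emph{Step 1: the remainder.}
We have $(H-\lambda_i)x_au_i=-2X_au_i$. For $x_{ij}=\langle x_au_i,u_j\rangle$,
this and \eqref{gs} give
\[
\sum_j(\lambda_j-\lambda_i)x_{ij}^2=1,\qquad
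\sum_j(\lambda_j-\lambda_i)^2x_{ij}^2=4\|X_au_i\|^2 .
\]
Therefore
\[
4\sum_ia_i\|X_au_i\|^2-R_2(1)
=\sum_{i,j}a_i(\lambda_j-\lambda_i)(\lambda_j-1)x_{ij}^2 .
\]
The terms with $\lambda_j<1$ cancel in pairs. Each of the others is at least
$4a_i\omega(\lambda_j)^2\langle X_au_i,u_j\rangle^2$, since $\lambda_i\ge0$. Put
$B_0=V^{1/2}A^{1/2}$ and $B_a=\omega(H)X_aA^{1/2}$. These operators have norm at
most $1$, and summation over $a$ gives
\[
4\sum_ia_i\lambda_i-dR_2(1)\ge4\sum_{a=0}^d\|B_a\|_{HS}^2 .
\]
If (i) fails, there is a sequence of pairs $(\Omega,V)$ with
$4\sum a_i\lambda_i<(d+\varepsilon)R_2(1)$ and $\varepsilon\to0$. For these
pairs,
\[
R_2(1)>0,\qquad\sum\|B_a\|_{HS}^2\le\varepsilon R_2(1),\qquad
R_1(1)\le c_0R_2(1),\quad c_0=d+2 .
\]

\emph{Step 2: choice of an origin.}
Let $\varrho(g)=\sum_a\int|B_a(g',g)|^2dg'$, so that
$\int\varrho\le\varepsilon R_2(1)$. Fix a positive continuous function $v$ of
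integral $1$. Fix $\chi\in C_c^\infty(G)$ with $\|\chi\|_2=1$ and
$\|\nabla\chi\|_2^2\le c_1:=1/(4c_0)$. Denote their left translates by $v_h$ and
$\chi_h$. By \eqref{gs},
\[
\int_G\Big[\sum_ia_i\big((1-c_1)\|\chi_hu_i\|^2-\cE(\chi_hu_i)\big)
-\varepsilon^{-1/2}\!\int\varrho\,v_h\Big]dh
\ge\big(\tfrac12-\sqrt\varepsilon\big)R_2(1)>0 .
\]
So the bracket is positive at some $h$, which we translate to $o$. Since
$\sum a_iu_i^2\le\sum e^{-\lambda_i}u_i^2\le p_1(o)$, we get
$\int\varrho v\le p_1(o)\sqrt\varepsilon$. Moreover, some function $\chi u_i$
has Rayleigh quotient at most $1-c_1$.

Index the translated sequence by $m$. We have shown that $B_{a,m}\to0$ on
functions with compact support, hence strongly. We have also found unit vectors
$\psi_m$, bounded in $W^{1,2}$ and supported in a fixed compact set, with
$\langle A_m\psi_m,\psi_m\rangle\ge c_1$.

\emph{Step 3: the limit operator.}
Let $S_m=(H_m+1)^{-1}$. Then $\|\nabla S_m\psi\|\le\|\psi\|$ and
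$|S_m\psi|\le(H_0+1)^{-1}|\psi|$. Along a subsequence, $S_m$ therefore converges
strongly to an operator $S$ with $0\le S\le1$, and $X_aS_m\to X_aS$ weakly. From
now on, $H$ denotes the self-adjoint operator $S^{-1}-1$ on
$\cK=\overline{\ran S}$, with $H=\infty$ on $\cK^\perp$. For $\phi$ continuous
on $[0,\infty]$, we have $\phi(H_m)\to\phi(H)$ strongly. A subsequence of
$\psi_m$ converges in $L^2$, so
\[
\cP:=\ran1_{[0,1)}(H)\ne\{0\}.
\]

The Leibniz rule for $H_m$ passes to the limit and gives
\begin{equation}\label{leib}
fS\psi=S\big(f\psi-2\nabla f\cdot\nabla S\psi-(\Delta f)S\psi\big).
\end{equation}
This holds for $f\in C_c^\infty(G)$, and for $f=x_a$ if $x_a\psi\in L^2$. The
first case shows that $\cK$ is stable under multiplication by $C_c^\infty(G)$.
Hence $\cK=L^2(\Sigma)$ for a measurable set $\Sigma$. The second case shows
that $S$ preserves the domain of $x_a$, and that the commutator
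$[x_a,S]=-2SX_aS$ is bounded.

Call $u=\phi(H)\psi$ a \emph{test vector} if $\phi\in C_c^\infty((-1,1))$ and
$\psi\in C_c^\infty(G)$. Test vectors are dense in $\cP$, and $H$ maps test
vectors to test vectors.

\emph{Step 4: $H=-\Delta$ on $\cP$.}
Let $u=\phi(H)\psi$ be a test vector, and put $u_m=\phi(H_m)\psi$. Then $u_m$ is
the image under $A_m^{1/2}$ of a convergent sequence. By Step 2,
\[
V_m^{1/2}u_m\to0,\qquad\omega(H_m)X_au_m\to0 .
\]
Since $X_au_m\rightharpoonup X_au$, we get $\omega(H)X_au=0$. In other words,
\begin{equation}\label{low}
X_au\in\ran1_{[0,1]}(H)\subset\cK .
\end{equation}
The functions $y_m^a=(1-\omega(H_m))X_au_m$ are bounded in $W^{1,2}$, because
$\lambda(1-\omega(\lambda))^2\le1$. They differ from $X_au_m$ by $o(1)$ in
$L^2$. Hence $X_au\in W^{1,2}$ and $X_ay_m^a\rightharpoonup X_a^2u$. For
$\psi'\in L^2$,
\begin{align*}
\langle H_mu_m,S_m\psi'\rangle
&=\sum_a\langle X_au_m,X_aS_m\psi'\rangle+o(1)\\
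&=-\sum_a\langle X_ay_m^a,S_m\psi'\rangle+o(1).
\end{align*}
In the limit, $Hu+\Delta u$ is orthogonal to $\cK$. But $X_au$ vanishes outside
$\Sigma$, and therefore so does $X_a^2u$. Thus $\Delta u\in\cK$, and
$Hu=-\Delta u$. By density, this identity holds on all of $\cP$. It gives
$\|\nabla u\|\le\|u\|$ on $\cP$, so \eqref{low} also holds on all of $\cP$.

\emph{Step 5: $X_a\cP\subset\cP$.}
Let $\Pi=1_{(1,\infty]}(H)$. By \eqref{low}, $\Pi[x_a,S]$ vanishes on $\cP$. For
$\phi\in C_c^\infty((-1,1))$, the operator $\phi(H)$ is a $C_c^\infty$ function
of $S$. Fourier inversion and the formula
\[
[x_a,e^{isS}]=i\int_0^se^{is'S}[x_a,S]e^{i(s-s')S}ds'
\]
show that $\phi(H)$ preserves the domain of $x_a$, and that $\Pi[x_a,\phi(H)]$
vanishes on $\cP$.

Let $u$ be a test vector, and choose such a $\phi$ with $\phi(H)u=u$. Then
$\Pi x_au=\Pi[x_a,\phi(H)]u=0$. So $x_au=u'+u''$, with $u'\in\cP$ and
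$Hu''=u''$. By \eqref{leib}, \eqref{low} and Step 4,
\[
H(x_au)=x_aHu-2X_au=-\Delta(x_au).
\]
Subtracting $Hu'=-\Delta u'$ gives $-\Delta u''=u''$. Since $H_0$ has no
eigenvalue, $u''=0$. Thus $x_au\in\cP$, and likewise $x_aHu\in\cP$. It follows
that $2X_au=x_aHu-H(x_au)\in\cP$, and the claim follows by density.

\emph{Step 6: contradiction.}
The $X_a$, and hence all their iterated brackets, act on $\cP$ as bounded
skew-adjoint operators. Since $G$ is nilpotent and not abelian, there are $X$
and $Y'$ in its Lie algebra such that $Y=[X,Y']$ is central and nonzero. On
$\cP$ we have $e^{sX}Y'e^{-sX}=Y'+sY$. The norm of the left side does not depend
on $s$, so $Y$ vanishes on $\cP$. Every element of $\cP$ is then an $L^2$
function invariant under a noncompact closed one-parameter subgroup. Hence
$\cP=\{0\}$, which contradicts Step 3.
\end{proof}

Part (ii) adapts the Euclidean argument of Laptev \cite{La} and Hermi \cite{He}.
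The spectral projections of $H_0$ take the place of plane waves.

\begin{proof}[Proof of Theorem \ref{carnot}(ii)]
Let $\rho=\sum_{i\le j}u_i^2$. The heat kernel bound at time $s=q/\lambda_j$
gives
\[
\|\rho\|_\infty\le e^{s\lambda_j}p_s(o)=c_G(e\lambda_j/q)^q .
\]
Let $z>\bar\lambda_j$ and $E=z-\bar\lambda_j$. Let $(e_\alpha)$ be a real
orthonormal basis of $\ran1_{[0,E]}(H_0)$. By left invariance and
\eqref{planch}, the $e_\alpha$, which are smooth, satisfy at every point
\[
\sum_\alpha e_\alpha^2=\frac{c_GE^q}{\Gamma(q+1)},\qquad
\sum_\alpha|\nabla e_\alpha|^2=\frac{q\,c_GE^{q+1}}{\Gamma(q+2)} .
\]
Apply the inequality
$z\|f\|^2-\cE(f)\le\sum_l(z-\lambda_l)_+\langle f,u_l\rangle^2$ to
$f=e_\alpha u_i$, and sum over $\alpha$ and $i\le j$. We evaluate the left side
by \eqref{gs}. On the right, Bessel's inequality gives
$\sum_{i,\alpha}\langle e_\alpha u_i,u_l\rangle^2\le\|\rho\|_\infty$. The result
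is
\begin{equation}\label{R1}
R_1(z)\ge j\,\frac{(q/e)^q}{\Gamma(q+2)}\,
\frac{(z-\bar\lambda_j)^{q+1}}{\lambda_j^q}.
\end{equation}
For $k\ge j$ we have $R_1(\lambda_{k+1})\le k(\lambda_{k+1}-\bar\lambda_j)$,
which proves the first inequality.

The second inequality is clear if $z\le4w$ or if $w\le\lambda_1$. Otherwise, let
$j$ be the number of eigenvalues below $w$. Then $R_2(w)\le jw^2$, while
\eqref{R1} gives $R_2(z)\ge zR_1(z/2)\ge C(Q)^{-1}jz^{q+2}w^{-q}$.
\end{proof}

To prove Theorem \ref{dirichlet}, we amplify the defect of Theorem \ref{gap}(ii)
by taking products. We then realize the potential as the energy of a Euclidean
ball of slowly varying radius, as in the Born--Oppenheimer approximation.

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Let $\Omega_0\subset\Hn$ and $V$ be given by Theorem \ref{gap}(ii). Denote by
$u>0$ the ground state, by $K$ its horizontal energy and by $\gamma_0$ the gap,
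and put $Q_0=2n+2$. After a dilation, and after adding a constant to $V$, we may
assume that
\[
\gamma_0>1,\qquad\varepsilon:=Q_0-4K>0,\qquad\int Vu^2=0 .
\]
The first eigenvalue is then $K$. Let $N$ be large and $m=N^2$. The group
$G=(\Hn)^N\times\R^m$ has step two and $Q=NQ_0+m$. On $\Omega_0^N$ put
$V_N(g)=\sum V(g_i)$ and $u_N(g)=\prod u(g_i)$. Then $|V_N|\le CN$ and
$|\nabla V_N|^2\le CN$.

Let $\nu<\nu'$ be the first two radial Dirichlet eigenvalues of the unit ball
$B\subset\R^m$. The zeros of Bessel functions satisfy
$j_{l,i}=l+c_il^{1/3}+O(l^{-1/3})$ as $l\to\infty$, with $0<c_1<c_2$
\cite[\S10.21]{DLMF}. Hence $\nu=m^2/4+O(m^{4/3})$ and $\nu'-\nu\ge cm^{4/3}$.
Define
\[
E=\frac\nu{m-1}=\frac m4+O(m^{1/3}),\qquad
\rho=\Big(\frac\nu{E+V_N}\Big)^{1/2},
\]
\[
\Omega=\{(g,y):g\in\Omega_0^N,\ |y|<\rho(g)\}.
\]
The Dirichlet form of $\Omega$ splits according to the degree of spherical
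harmonics in $y$.

\emph{Radial functions.}
Write $\psi(g,y)=\rho^{-m/2}u_N(g)\chi(g,y/\rho)$. This identifies $L^2(\Omega)$
with $L^2(\Omega_0^N\times B,u_N^2\,dg\,dy)$, whose norm we use below. Put
\[
h=-\nu^{-1}\Delta_y-1\ge0,\qquad\mathcal A=y\cdot\partial_y+m/2,\qquad
\beta=\nabla\log\rho .
\]
Since $\mathcal A$ is skew-symmetric, the equation for $u_N$ gives
\[
\cE(\psi)-(E+NK)\|\psi\|^2
=\|\nabla_g\chi-\beta\mathcal A\chi\|^2+\langle(E+V_N)h\chi,\chi\rangle .
\]
We have $|\beta|^2\le CN/m^2$ and, on each fiber,
$\|\mathcal A\chi\|^2\le\|\partial_y\chi\|^2-\frac{m^2}4\|\chi\|^2$. Therefore
\[
\|\beta\mathcal A\chi\|^2\le CN\langle h\chi,\chi\rangle+CN^{-1/3}\|\chi\|^2 .
\]
Estimate the cross term by Young's inequality with the weight $N^{-1/6}$. This
gives, uniformly in $\chi$,
\[
\cE(\psi)-(E+NK)\|\psi\|^2
=(1+o(1))\big(\|\nabla_g\chi\|^2+E\langle h\chi,\chi\rangle\big)
+o(1)\|\chi\|^2 .
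\]
On radial functions, the form in parentheses has the simple eigenvalue $0$. Its
next eigenvalue is $\min\{\gamma_0,E(\nu'-\nu)/\nu\}$, which equals $\gamma_0$
for large $N$. So the first radial eigenvalue of $\Omega$ is
$\lambda=E+NK+o(1)$, and the second exceeds $\lambda+1$. Moreover, the
normalized first eigenfunction $\psi_1$ is at distance $o(1)$ from a function
whose $\chi$ does not depend on $g$. Since $\int V_Nu_N^2=0$, we get
$\int V_N\psi_1^2=o(N)$.

\emph{Nonradial functions.}
In degree at least $1$, the form exceeds the radial form by at least the
potential
\[
\frac{m-1}{|y|^2}\ge\frac{m-1}{\rho^2}=1+\frac{V_N}E .
\]
If an operator has ground state $\psi_1$, lowest eigenvalue $\lambda$ and gap at
least $1$, and if $\|T\|\le\frac14$, then adding $T$ leaves it bounded below by
$\lambda+\langle T\psi_1,\psi_1\rangle-2\|T\|^2$. This follows by splitting off
the component along $\psi_1$. Take $T=V_N/E$, whose norm is $O(1/N)$. All
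nonradial eigenvalues are then at least $\lambda+1-o(1/N)$.

We conclude that $\lambda_1=\lambda$ and $\lambda_2-\lambda_1\ge1-o(1/N)$,
whereas
\[
\frac{4\lambda_1}Q=\frac{m+NQ_0-N\varepsilon+O(N^{2/3})}{m+NQ_0}
=1-\frac{\varepsilon+o(1)}N .
\]
Hence $\lambda_2-\lambda_1>4\lambda_1/Q$ for large $N$.
\end{proof}

\end{document}
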